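\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\D}{\mathcal{D}}
\newcommand{\NP}{{\sf NP}}
\newcommand{\eps}{\varepsilon}

\title{A Dichotomy for Altruism in Atomic Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines which delay functions guarantee a pure Nash equilibrium in atomic congestion games with partly altruistic agents. Hoefer and Skopalik proved that linear delays do, and that with quadratic delays existence is \NP-hard to decide. We show that a set of delay functions guarantees existence if and only if there is a single $k\ge1$ such that all its members have the form $a\binom{x-1}{k}+b$. In this case every game has a weighted potential. For every other set of non-negative, non-decreasing functions, deciding existence is \NP-hard. This holds even for symmetric games on acyclic networks with a constant number of egoists and one agent of any fixed positive altruism level.

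We also answer a question of Hoefer and Skopalik on convergence time. With linear delays $ax+b$, best-response dynamics can take exponentially many steps, even in singleton games with at most two strategies per agent.
\end{abstract}

\section{Introduction}
Congestion games are a basic model for the decentralized use of shared resources. Every agent chooses a set of resources, such as a path in a network, and the delay of a resource depends on the number of its users. Rosenthal~\cite{Ros} showed that selfish agents always reach a pure Nash equilibrium by improving moves, whatever the delay functions are. It is natural to ask how much of this stability remains when some agents also care about the delay they cause.

Hoefer and Skopalik~\cite{HS08} introduced an atomic model for this question, following work of Chen and Kempe~\cite{CK} on nonatomic routing. Agent $i$ has an \emph{altruism level} $\beta_i\in[0,1]$ and minimizes the corresponding convex combination of social cost and personal delay. Their main existence theorem states that games with linear delays $ax+b$ have a weighted potential for all altruism levels. They also showed that existence is \NP-hard to decide for symmetric network games that mix linear and quadratic delays and have an unbounded number of agents. They asked for a characterization of the games in which equilibria exist and dynamics converge, and whether convergence takes polynomial time in matroid games with linear delays.

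The journal version~\cite{HS13} carries the potential over to other potential games and social cost functions. In~\cite{HS12} the same authors characterize the potential games that keep an exact potential under every \emph{social context}, in which agents may treat different opponents differently. Bil\`o~\cite{Bilo} keeps delays linear and studies which social contexts preserve existence. He also gives an exact potential for a wider range of altruistic objectives. The delay functions that guarantee existence have been characterized for weighted games by Harks and Klimm~\cite{HK} and for player-specific games by Gairing and Klimm~\cite{GK}. Existence in player-specific network games is \NP-hard to decide~\cite{AS}. These negative results do not transfer to altruists, because here one delay function determines how every agent perceives a resource.

We give a complete characterization in terms of the delay functions. Call a function \emph{binomial of order $k$} if it has the form $a\binom{x-1}{k}+b$. Order one is the linear case. After introducing the model in Section~\ref{sec:model}, we show in Section~\ref{sec:general} that a set of functions guarantees existence if and only if its members are binomial of a common order. This holds separately for each population of agents whose levels are not all equal. Sufficiency is a short extension of the idea in~\cite{HS08,HS13}. Necessity follows the method of~\cite{HK,GK}, in which two agents interact on suitably many copies of resources.

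Our main result, in Section~\ref{sec:network}, is that the same boundary applies to \emph{symmetric network games}, and that existence is \NP-hard to decide everywhere beyond it. A constant number of egoists and a single altruist suffice, and her level can be any positive number. We assume only that delays are non-negative and non-decreasing. In particular, the given set need not contain constants or be closed under scaling, and it may consist of one function.

In Section~\ref{sec:singleton} we turn to convergence time. For selfish agents, best-response dynamics converge in polynomial time in singleton games~\cite{Ieong} and in matroid games~\cite{ARV}. We show that with altruists they can take exponentially long, already in singleton games with linear delays.

\section{Model and Initial Results}\label{sec:model}
A \emph{congestion game with altruists} has $n$ agents and a set $E$ of resources. Each agent $i$ picks a strategy $S_i\subseteq E$ from a given collection. In a state $S$, the \emph{load} $n_e$ is the number of agents using $e$. The delay of agent $i$ is $d_i(S)=\sum_{e\in S_i}d_e(n_e)$, and the social cost is $c(S)=\sum_e n_ed_e(n_e)$. Agent $i$ minimizes $c_i(S)=\beta_ic(S)+(1-\beta_i)d_i(S)$. She is an \emph{egoist} if $\beta_i=0$ and a \emph{$\beta_i$-altruist} otherwise, and a \emph{pure altruist} if $\beta_i=1$. A \emph{Nash equilibrium} is a state in which no agent can lower her cost by changing her strategy. All equilibria in this paper are pure. In a \emph{singleton game} every strategy is one resource. In a \emph{symmetric network game} the strategies of all agents are the paths from a common source to a common sink in a directed multigraph.

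For a function $d$ we write $\Delta d(x)=d(x+1)-d(x)$. We set $Td(1)=0$ and $Td(x)=(x-1)\Delta d(x-1)$ for $x\ge2$, and we define the \emph{perceived delay}
\[ d^\beta=d+\beta\,Td. \]
As observed in~\cite{HS08}, $c_i(S)$ differs from $\sum_{e\in S_i}d_e^{\beta_i}(n_e)$ by a term that does not depend on $S_i$. We therefore use this sum as the cost of agent $i$, and say that she \emph{pays} $d_e^{\beta_i}(n_e)$ on $e$.

Let $\D$ be a set of real functions on a common domain, which is $\{1,\dots,n\}$ or the set of positive integers. We call $\D$ \emph{binomial} if there is an integer $k\ge1$ such that every $d\in\D$ has the form $d(x)=a_d\binom{x-1}{k}+b_d$. The identity $(x-1)\binom{x-2}{k-1}=k\binom{x-1}{k}$ shows that such a function satisfies
\begin{equation}\label{eq:eigen}
 d^\beta(x)=(1+k\beta)\,a_d\binom{x-1}{k}+b_d .
\end{equation}
Thus altruism only rescales the part of the delay that depends on the load. For all other sets, two agents with different levels can be made to disagree.

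\begin{lem}\label{lem:indep}
Suppose $\D$ is not binomial and $\beta\ne\gamma$. Then there are $d,\tilde d\in\D$ and loads $x,\tilde x$ such that the vectors $(\Delta d^\beta(x),\Delta d^\gamma(x))$ and $(\Delta\tilde d^\beta(\tilde x),\Delta\tilde d^\gamma(\tilde x))$ are linearly independent. Moreover, there are non-zero integers $\mu,\tilde\mu$ with
\begin{equation}\label{eq:signs}
 \mu\,\Delta d^\beta(x)+\tilde\mu\,\Delta\tilde d^\beta(\tilde x)\;>\;0\;>\;
 \mu\,\Delta d^\gamma(x)+\tilde\mu\,\Delta\tilde d^\gamma(\tilde x).
\end{equation}
\end{lem}

\begin{proof}
These vectors are the images of the vectors $(\Delta d(x),\Delta Td(x))$ under an invertible linear map. Suppose that all the latter lie on one line through the origin. Some member of $\D$ is non-constant, so there is a $\lambda$ with $\Delta Td=\lambda\Delta d$ for all $d\in\D$. Summation gives $Tg=\lambda g$ for $g=d-d(1)$.

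Let $d$ be non-constant, and let $k+1$ be the first load at which $g$ is non-zero. Then $Tg(k+1)=kg(k+1)$. Hence $k=\lambda$, independently of $d$. For $x\ge k+2$ the equation $Tg=kg$ reads $(x-1-k)g(x)=(x-1)g(x-1)$, and it yields $g(x)=g(k+1)\binom{x-1}{k}$. So $\D$ is binomial, a contradiction.

By independence, the real solutions $(\mu,\tilde\mu)$ of~\eqref{eq:signs} form a non-empty open cone. It contains a point with non-zero integer coordinates.
\end{proof}

\section{General Games}\label{sec:general}
For arbitrary strategy spaces the characterization needs no assumption on the sign or monotonicity of delays. Some heterogeneity is needed, because games in which all levels are equal have an exact potential~\cite{HS08}.

\begin{thm}\label{thm:general}
Fix $n$ agents whose altruism levels are not all equal, and a set $\D$ of real functions on $\{1,\dots,n\}$. For the congestion games with these agents and delays from $\D$, the following are equivalent.
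\begin{enumerate}
\item[(a)] $\D$ is binomial.
\item[(b)] Every game has a weighted potential, so better-response dynamics converge.
\item[(c)] Every game has a Nash equilibrium.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose $d_e(x)=a_e\binom{x-1}{k}+b_e$ for all $e$. By~\eqref{eq:eigen}, dividing the cost of each agent $i$ by $1+k\beta_i$ gives a game with additive player-specific constants (cf.~\cite{MMMT}). Let
\[ \Phi(S)=\sum_{e\in E}a_e\binom{n_e}{k+1}+\sum_{i=1}^n\sum_{e\in S_i}\frac{b_e}{1+k\beta_i}. \]
Removing agent $i$ from a resource $e$ with load $x$ lowers $\Phi$ by
\[ a_e\binom{x-1}{k}+\frac{b_e}{1+k\beta_i}=\frac{d_e^{\beta_i}(x)}{1+k\beta_i}. \]
Hence each move of $i$ changes her cost by $1+k\beta_i$ times the change in $\Phi$. This shows that (a) implies (b), and clearly (b) implies (c).

Now suppose $\D$ is not binomial. Assume $\beta_1\ne\beta_2$, and apply Lemma~\ref{lem:indep} with $\beta=\beta_1$ and $\gamma=\beta_2$. Agents 1 and 2 each have two strategies, labeled $0$ and $1$. Every other agent has one strategy, which contains a private resource. Let $P=\{(0,0),(1,1)\}$ if $\mu>0$, and $P=\{(0,1),(1,0)\}$ otherwise. For each $(\sigma_1,\sigma_2)\in P$ we create $|\mu|$ resources with delay $d$. They belong to strategy $\sigma_1$ of agent 1, to strategy $\sigma_2$ of agent 2, and to the strategies of $x-1\le n-2$ other agents. On these resources agent $i\in\{1,2\}$ pays $|\mu|d^{\beta_i}(x+1)$ if the chosen pair of labels is in $P$, and $|\mu|d^{\beta_i}(x)$ otherwise. We repeat the construction for $\tilde d,\tilde x,\tilde\mu$.

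The cost of agent $i$ for equal labels minus her cost for different labels is $\mu\Delta d^{\beta_i}(x)+\tilde\mu\Delta\tilde d^{\beta_i}(\tilde x)$. By~\eqref{eq:signs}, agent 1 strictly prefers different labels and agent 2 strictly prefers equal labels. So there is no Nash equilibrium.
\end{proof}

For example, the quadratic functions $a(x-1)(x-2)+b$ guarantee existence. The single function $x^2$ does not, already for three agents.

\section{Symmetric Network Games}\label{sec:network}
The counterexample above assigns a role to each agent. In a symmetric network the agents choose their roles, and two agents who meet can exchange the rest of their paths. We show that this does not enlarge the class of delays for which equilibria always exist.

\begin{thm}\label{thm:network}
Let $\D$ be a set of non-negative, non-decreasing functions on the positive integers that is not binomial, and let $\gamma\in(0,1]$. There is a constant $n$ with the following property. Among the symmetric games on acyclic networks with delays from $\D$, $n-1$ egoists and one $\gamma$-altruist, some have no Nash equilibrium, and it is \NP-hard to decide if a Nash equilibrium exists. Only two fixed functions from $\D$ are needed.
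\end{thm}

For rational input the problem is in \NP, since best responses are shortest paths. The proof of the theorem occupies the rest of this section. We first reduce it to the construction of one game of constant size. In that game, groups that contain only egoists are separated from the other agents step by step. These groups are then used to make every remaining position unstable for the altruist.

We choose a function $f$ that is not binomial of any order and is a member of $\D$ or the sum of two members. If every member of $\D$ is binomial, we add two non-constant members of different orders. Their sum is not binomial, because the functions $\binom{x-1}{j}$, $j\ge0$, are linearly independent. An edge with delay $f$ can be built from at most two edges in series.

Let $g=f-f(1)$, and let $k\ge1$ be the largest load with $g(k)=0$. We have $g^\gamma\ge g$, and both functions vanish exactly at loads up to $k$. A \emph{$g$-game} is a symmetric game on an acyclic network with $n-1$ egoists, one $\gamma$-altruist, and delays $\lambda_eg$ with real coefficients $\lambda_e\ge0$. An edge is \emph{free} if $\lambda_e=0$. As in~\cite{HS08}, parallel edges allow us to simulate constant delays.

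\begin{lem}\label{lem:simulate}
A $g$-game with bounded integer coefficients can be transformed in polynomial time into a symmetric game on an acyclic network with the same agents and delay $f$ on every edge, such that either both games have a Nash equilibrium or neither has.
\end{lem}

\begin{proof}
Let $\pi$ be a topological numbering of the nodes and $L=1+\max_e\lambda_e$. Replace each edge $e=(u,v)$ by a series of $L(\pi(v)-\pi(u))$ segments. Of these, $\lambda_e$ are single edges and the others are bundles of $n$ parallel edges. In a bundle an agent pays at least $f(1)$, and she can always pay exactly $f(1)$. In an equilibrium she does so. All source-sink paths have the same number of segments, so her cost is then her cost in the $g$-game plus a constant. Hence equilibria project to equilibria of the $g$-game. Conversely, an equilibrium of the $g$-game lifts to the new game if agent $i$ takes the $i$-th edge of each bundle on her path.
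\end{proof}

Let $\ell$ be a free edge. We call a state \emph{locked at $\ell$} if exactly $k$ agents use $\ell$, and every improving move takes an agent from a path without $\ell$ to a path with $\ell$. The next lemma turns a counterexample into a hardness proof. A reduction of this general type, based on a different gadget, is known for weighted games~\cite{CGGPW}.

\begin{lem}\label{lem:lock}
If some $g$-game $G$ with integer coefficients has a locked state but no Nash equilibrium, then Theorem~\ref{thm:network} holds, with $n$ the number of agents of $G$.
\end{lem}

\begin{proof}
We reduce from {\sc 3Sat}. Given a formula $\varphi$, we build an acyclic network $H$ from a sequence of \emph{layers} of disjoint edges. First, each variable has a layer with one edge for each of its two literals. After these, each clause has two layers, each with one edge for each of its three literals. Every layer has an entry node with free edges to all its tails, and an exit node with free edges from all its heads. \emph{Connector} edges lead from the source of $H$ to the first entry node, from each exit node to the next entry node, and from the last exit node to the sink. Layer edges and connectors are called \emph{special}.

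For each occurrence of a literal in a clause we add free edges to form a \emph{wire}. This is a source-sink path through the edge of the literal in its variable layer and its two edges in the layers of the clause. Every source-sink path without connectors is a wire, and no path contains two edges of one layer. We note two properties.
\begin{enumerate}
\item[(i)] If $\varphi$ is satisfiable, some path shares a special edge with every source-sink path. Take all connectors and the variable edges of the true literals. For each clause fix a true literal, and use the two layers to meet the wires of the other two.
\item[(ii)] If $\varphi$ is unsatisfiable and we mark at most one edge per layer, some wire has no marked edge. Indeed, take an assignment that makes the literals of the marked variable edges true. It leaves some clause unsatisfied, and at most two wires of this clause contain a marked edge.
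\end{enumerate}
Let $H_0$ be one edge with an integer coefficient $\Lambda$ such that $\Lambda g(k+1)$ exceeds every cost in $G$. Obtain $H_j$ from $H$ by replacing each special edge with a copy of $H_{j-1}$. We replace the edge $\ell$ of $G$ by $H_J$, where $J=\lceil\log_2n\rceil$. As $n$ is constant, the new game has polynomial size.

Suppose $\varphi$ is satisfiable. By (i) and induction, some path through $H_J$ shares a non-free edge with every path through $H_J$. Take the locked state and send the $k$ users of $\ell$ along this path. They pay nothing in $H_J$, while any other agent would pay at least $\Lambda g(k+1)$ there. This is a Nash equilibrium.

Suppose $\varphi$ is unsatisfiable. We claim that if fewer than $2^jk$ agents cross $H_j$, then an additional agent can cross at no cost. This is clear for $j=0$. For $j>0$, at most one copy of $H_{j-1}$ per layer carries $2^{j-1}k$ or more agents, so the claim follows from (ii) and induction. Thus every agent can always cross $H_J$ at no cost. A Nash equilibrium would therefore project to one of $G$, so none exists. Lemma~\ref{lem:simulate} completes the reduction.
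\end{proof}

It remains to construct $G$. We allow real coefficients and round them at the end. For $x>k$ let $\rho(x)=g^\gamma(x)/g(x)$. An edge has \emph{price $c$ at load $x$} if $\lambda_eg(x)=c$. An egoist then pays at most $c$ at smaller loads and at least $c$ at larger loads, and the altruist pays $c\rho(x)$ at load $x$. We call $x$ a \emph{jump} if $g(x+1)>g(x)$. Note that $k$ is a jump, that $\rho(k+1)=1+\gamma k>1$, and that $\rho(x+1)=1$ if $x>k$ is not a jump.

The network is a sequence of \emph{modules}. A module is an acyclic network with input and output nodes, in which every input can reach an output. The source, and each output, is joined by one free edge to an input of a later module or to the sink. We multiply the coefficients of the $i$-th module by $K^{-i}$. There are finitely many states, so for large $K$ an agent compares two paths by her cost in the first module in which the costs differ. Hence, in a Nash equilibrium, no agent can lower her cost within a module by taking another route from her input to any output.

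This lets us analyze the modules one at a time. Each is designed for input groups of prescribed sizes, and in equilibrium it produces output groups of prescribed sizes. We will often use that among any two agents there is an egoist.

The first module is a \emph{divider}. It has input groups $U$ and $W$, where $W$ may be empty, and a parameter $s=z_1+\dots+z_j$ that is a sum of jumps. We require $s<|U|$ and $|U|+|W|-s>k$. From the input of $U$, parallel edges with coefficients satisfying $\lambda_ig(z_i)<1<\lambda_ig(z_i+1)$ lead to the first output. Both inputs have free edges to an \emph{overflow edge}, which leads to the second output and has price $1$ at load $|U|+|W|-s$.

\begin{lem}\label{lem:divider}
In a Nash equilibrium the parallel edges of a divider have loads $z_1,\dots,z_j$. So $s$ agents from $U$ reach the first output, and all others reach the second. At these loads every change of route by an egoist strictly increases her cost in the divider.
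\end{lem}

\begin{proof}
Suppose the $i$-th edge has load above $z_i$. Then an egoist on it pays more than $1$. Some other parallel edge or the overflow edge is below its intended load, and she would pay at most $1$ there. So no parallel edge is above its intended load. If one is below, the overflow edge is above its intended load and carries at least two agents from $U$. One of them is an egoist who pays at least $1$ and could pay less. The last statement is immediate from the prices.
\end{proof}

In particular, we can split a group into two parts if one size is a sum of jumps and the other exceeds $k$. We now distinguish two cases and fix integers $y>k$ and $w\ge k$ and a number $\eta\in(0,1)$.

In the \emph{flat case}, $k+1$ is not a jump. We set $y=k+1$ and $w=3k$, and choose $\eta$ with $(1-\eta)\rho(k+1)>1$.

In the \emph{steep case}, $k+1$ is a jump. Then all large integers are sums of jumps, so we can split off any given number $\ge k$ of agents from a sufficiently large group. We choose a jump $y>k$, as well as $w$ and $\eta$, such that
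\begin{equation}\label{eq:yw}
 (1-\eta)\rho(y)>\rho(w+1).
\end{equation}
If some $w>k$ is not a jump, we can take this $w$ and $y=k+1$. Otherwise all loads from $k$ on are jumps, and we only need that $\rho$ is not constant. This holds because, by Lemma~\ref{lem:indep}, $g^\gamma$ is not a multiple of $g$.

The second module is a \emph{filter}. A group $Y$ of $y$ agents enters at $v_Y$, and a group $X$ of $w$ agents enters at $v_X$. The outputs are $o_1$ and $o_2$. The free edges are
\[ (v_Y,u_1),\quad (v_X,u_1),\quad \ell=(u_1,u_2),\quad (v_X,u_2),\quad (u_3,u_4). \]
The other edges are listed in Table~\ref{tab:filter}. We fix $\eps>0$ and take $\delta>0$ sufficiently small.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|c|}
\hline
Case & Edge & Price & At load\\ \hline
both & $q=(v_Y,u_3)$ & $1-\eta$ & $y$\\
 & the \emph{exit edge} $(u_3,o_1)$ & $\eps$ & $k+1$\\ \hline
steep & $r=(u_2,u_4)$ & $1$ & $w+1$\\
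 & $h=(u_4,o_2)$ & $\delta$ & $w+1$\\ \hline
flat & $r=(u_2,o_2)$ & $1$ & $k+1$\\
 & $p=(v_X,u_4)$ & $1-2\delta$ & $2k$\\
 & two parallel edges $(u_4,u_5)$ & $2\delta$ & $k+1$\\
 & $h=(u_5,o_2)$ & $\delta$ & $2k$\\ \hline
\end{tabular}
\caption{The non-free edges of a filter.}\label{tab:filter}
\end{table}

\begin{lem}\label{lem:filter}
In a Nash equilibrium exactly $k$ agents leave a filter at $o_1$, and they are all egoists. In the flat case, the altruist does not belong to $Y$.
\end{lem}

\begin{proof}
The exit edge carries at most $k$ agents. Otherwise an egoist pays at least $\eps$ on it, whereas continuing through $u_4$ costs $O(\delta)$. Note also that an egoist from $Y$ can always cross the filter for at most $1-\eta+O(\delta)<1$.

In the steep case all of $X$ uses $r$ and $h$. An egoist from $Y$ would pay at least $1$ on $r$, so all these egoists use $q$. If the altruist used $q$ too, she would pay $(1-\eta)\rho(y)$ on it. By~\eqref{eq:yw} she would prefer the route through $r$, which costs $\rho(w+1)+O(\delta)$. So only egoists reach $u_3$, and there are at least $y-1\ge k$ of them. Each would pay a positive amount on $h$, so $k$ of them take the exit edge.

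In the flat case there are $4k+1$ agents, so $n_r+n_h\ge3k+1$. We proceed in four steps.

\emph{(1) If $n_r>k$, no egoist from $Y$ uses $r$.} She would pay at least $1$.

\emph{(2) We have $n_h\ge2k$.} Otherwise $n_r\ge k+2$, and by (1) an egoist from $X$ pays at least $1$ on $r$. She could take $p$, a parallel edge with fewer than $k$ users, and $h$, for at most $1-\delta$.

\emph{(3) An egoist from $Y$ passes $u_4$ only if the exit edge carries $k$ agents.} This holds because $h$ has positive cost by (2). In particular, at most one agent from $Y$ passes $u_4$.

\emph{(4) If the altruist is in $Y$, or if an egoist from $Y$ uses $r$, then $n_r>k$.} Suppose $n_r\le k$. Then $n_p\ge2k$ and $n_h\ge2k+1$, so one of the parallel edges carries at least $k+1\ge2$ agents. We claim that they include an egoist from $X$. If the altruist is in $Y$, this follows because at most one of them is from $Y$. Otherwise $Y$ consists of egoists, one of whom uses $r$. Then by (3) no agent from $Y$ passes $u_4$, and the claim follows again. This egoist from $X$ pays at least $(1-2\delta)+2\delta+\delta>1$, but she would pay at most $1$ on $r$.

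By (1) and (4), all egoists from $Y$ use $q$. There are at least $k$ of them, so by (3) the exit edge carries exactly $k$ agents, and $n_r+n_h=3k+1$. Suppose the altruist is in $Y$. Then (2) and (4) give $n_r=k+1$. If she uses $q$, she pays at least $(1-\eta)\rho(k+1)>1$. On $r$ she would pay exactly $1$, since $k+1$ is not a jump. If she uses $r$, she pays $\rho(k+1)$, and the route through $q$ and $u_4$ costs only $(1-\eta)\rho(k+1)+O(\delta)$. Both are contradictions.
\end{proof}

A \emph{cleaning step} for a group of $m$ agents consists of dividers followed by a filter. The first divider splits off a group $W$ of $k$ agents, using one parallel edge. The second has as inputs the other $m-k$ agents and $W$, with $s=m-y$. Its second output is a group $Y\supseteq W$ of size $y$. The third splits a group $X$ of size $w$ from the remaining $m-y$ agents, and it is omitted if $m-y=w$. The groups $Y$ and $X$ enter the filter. The step has two outputs: the $k$ egoists at $o_1$, and all other $m-k$ agents, who are merged at one node. In the flat case the required dividers exist if $m\ge4k+1$ and $k$ divides $m-1$. In the steep case they exist for all large $m$.

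\begin{lem}\label{lem:routing}
If the altruist is among the $m$ agents, a cleaning step has a routing with the following properties. The altruist leaves at $o_1$, and exactly $k$ agents use $\ell$. Every move that changes the non-free edges an agent uses in the step strictly increases her cost, unless she newly enters $\ell$. This holds for every routing in later modules.
\end{lem}

\begin{proof}
In the dividers use the loads of Lemma~\ref{lem:divider}, with the altruist in $W$. She pays nothing in the first divider and would pay a positive amount on its overflow edge. In the second divider she has no choice. For the egoists, Lemma~\ref{lem:divider} applies.

In the filter all of $Y$ uses $q$. The altruist and $k-1$ egoists take the exit edge at no cost, and they would pay a positive amount on $h$. The others in $Y$ pay $O(\delta)$ after $u_3$ and would pay $\eps$ on the exit edge. Agents from $Y$ can reach $r$ only through $\ell$.

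In the steep case all of $X$ uses $r$. In the flat case $k+1$ agents from $X$ use $r$, the other $2k-1$ use $p$, and each parallel edge carries $k$ agents. The users of $r$ pay $1$ and would pay at least $1+\delta$ via $p$. The users of $p$ pay at most $1-\delta$ and would pay $1$ on $r$. Switching between the parallel edges costs an additional $2\delta$. In both cases we let exactly $k$ users of $r$ pass through $\ell$.

Finally, consider the first module in which a move changes the non-free edges of an agent. She enters it at the same input as before. Unless she newly enters $\ell$, her cost in this module strictly increases. By the choice of $K$, so does her total cost.
\end{proof}

In the flat case the filter itself can make the position of the altruist unstable. In the steep case we need one more module.

\begin{lem}\label{lem:trap}
In the steep case there is a finite list of group sizes, each at least $k$, with the following property. For every large $m\equiv w\pmod y$ there is a module for $m$ agents, whose inputs are groups of these sizes and one remaining group, that has no equilibrium routing if the altruist is in the remaining group.
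\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:indep} to $\{g\}$ with levels $0$ and $\gamma$ to obtain $x,\tilde x,\mu,\tilde\mu$. The two vectors are non-zero, so $x,\tilde x\ge k$. Let $N=x+\tilde x-1$.

The module has two nodes $t_0,t_1$ and one output. From $t_1$, there are $(m-w)/y$ parallel edges to the output, each with price $(1-\eta)M$ at load $y$. From $t_0$ there is one edge to the output, with price $M$ at load $w+1$. A group of $w$ egoists enters at $t_0$. The number $M$ is chosen last and is large compared with all other costs in the module.

A \emph{toll} is an edge with positive coefficient whose head has a free edge to $t_1$. Its tail has no other outgoing edge and is the input for a group of $k$ egoists. Thus every further agent pays a positive amount on it. There are two edges $e,\tilde e$ with coefficients $|\mu|,|\tilde\mu|$. A group of $N$ egoists enters at a node with free edges to the tails of both. From the heads of $e$ and $\tilde e$, free edges lead to tolls $\tau$ and $\tilde\tau$, respectively, with coefficients $\alpha$ and $\tilde\alpha$.

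The remaining group enters at a node that has a free edge to $t_1$ and two routes $A,B$ to $t_0$. Each route begins with a toll of its own. The edge $e$ lies on $A$ if $\mu>0$, and on $B$ otherwise. The edge $\tilde e$ lies on $B$ if $\tilde\mu>0$, and on $A$ otherwise. If both lie on the same route, then $e$ comes first and a further toll separates them. This toll is more expensive at load $k+1$ than $\tau$ is at any load up to $m$. Consecutive parts of a route are joined by free edges. Note that $A$ and $B$ are the only paths from this input to $t_0$.

Suppose there is an equilibrium routing. An egoist who did not enter at $t_0$ would pay at least $M$ after $t_0$. After $t_1$ she can always find an edge with at most $y-1$ other users. So all these egoists pass $t_1$. If the altruist passed $t_1$ too, every edge leaving $t_1$ would have load exactly $y$: since $y$ is a jump, an egoist would leave an edge with higher load. The altruist would then pay $(1-\eta)M\rho(y)$, and by~\eqref{eq:yw} she would prefer $t_0$. So she takes $A$ or $B$.

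Egoists in the remaining group go directly to $t_1$. Every egoist who passes a toll goes to $t_1$ right after the first one, because all other paths to $t_1$ contain another toll. It follows that each of the $N$ egoists uses either $e,\tau$ or $\tilde e,\tilde\tau$. It also follows that each toll on $A$ or $B$ has a fixed cost for the altruist.

For $R\in\{A,B\}$ let $\chi_R,\tilde\chi_R\in\{0,1\}$ indicate whether $e$ and $\tilde e$ lie on $R$. If the altruist takes $R$ and $i$ egoists use $e$, then one of them gains
\[ D_R(i)=|\mu|\,g(i+\chi_R)+\alpha\,g(k+i)-|\tilde\mu|\,g(N-i+1+\tilde\chi_R)-\tilde\alpha\,g(k+N-i+1) \]
by switching to $\tilde e$. By~\eqref{eq:signs} we have $D_A(x)-D_B(x)=\mu\Delta g(x)+\tilde\mu\Delta g(\tilde x)>0$. So we can choose $\alpha,\tilde\alpha>0$ with $D_A(x)>0>D_B(x)$. Since $g$ is non-decreasing, $D_R(i+1)\ge D_{R'}(i)$ for all $R,R'$. Hence $D_R(i)$ is positive for $i>x$ and negative for $i<x$. Stability of the egoists requires $D_R(i)\le0$ if $i\ge1$, and $D_R(i+1)\ge0$ if $i<N$. Therefore $i=x-1$ if the altruist takes $A$, and $i=x$ if she takes $B$.

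Let $F(i)$ be her cost for $A$ minus her cost for $B$ when $i$ egoists use $e$. By~\eqref{eq:signs},
\[ F(x)-F(x-1)=\mu\Delta g^\gamma(x)+\tilde\mu\Delta g^\gamma(\tilde x)<0. \]
We choose the coefficients of the first tolls on $A$ and $B$ such that $F(x-1)>0>F(x)$. Then the altruist can improve on either route, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:network}]
The network of $G$ begins with a cleaning step for all $n$ agents, whose output $o_1$ leads directly to the sink. Suppose there is a Nash equilibrium. By Lemma~\ref{lem:filter}, the altruist is among the other $n-k$ agents.

In the flat case let $n=7k+1$. Three more cleaning steps, for $6k+1$, $5k+1$ and $4k+1$ agents, yield a group $X_1$ of $3k$ egoists. We split the other $3k+1$ agents, who include the altruist, into groups $Y_1,W_2,W_3$ of sizes $k+1,k,k$. The groups $Y_1$ and $X_1$ enter a filter. For $j=2,3$ we merge the $4k+1$ agents leaving the previous filter and use them as the group $U$ of a divider with $W=W_j$ and $s=4k$. Its second output is a group $Y_j\supseteq W_j$ of size $k+1$. From its first output we split off a group $X_j$ of size $3k$, and $Y_j$ and $X_j$ enter another filter. All unused outputs lead to the sink. The altruist belongs to one of $Y_1,Y_2,Y_3$, which contradicts Lemma~\ref{lem:filter}.

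In the steep case we apply enough further cleaning steps to collect a group of egoists from which all groups listed in Lemma~\ref{lem:trap} can be split off. The others among the $n-k$ agents form the remaining group. We choose $n$ large enough for all these steps and with $n-k\equiv w\pmod y$. We append the module of Lemma~\ref{lem:trap} and again obtain a contradiction.

So $G$ has no Nash equilibrium. This fact, and the conclusion of Lemma~\ref{lem:routing} for the first cleaning step, are witnessed by finitely many strict inequalities. They persist if we replace the positive coefficients by close rational numbers and then scale to integers.

Finally, route the first cleaning step as in Lemma~\ref{lem:routing}. Only egoists reach its second output. In the rest of the network they play a regular congestion game, and we route them according to a Nash equilibrium~\cite{Ros}. A move that keeps the non-free edges of an agent in the first step also keeps her output and her cost in this step, so it is not improving. By Lemma~\ref{lem:routing}, any other improving move newly enters the edge $\ell$ of the first filter. The state is thus locked at $\ell$, and Lemma~\ref{lem:lock} applies.
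\end{proof}

A binomial function of order $k\ge2$ has $d(1)=d(2)$. Hence the theorem of Hoefer and Skopalik is tight among strictly increasing functions.

\begin{cor}
Let $d$ be non-negative, strictly increasing and not of the form $ax+b$, and let $\gamma\in(0,1]$. It is \NP-hard to decide if a symmetric network game with delay $d$ on every edge, a constant number of egoists and one $\gamma$-altruist has a Nash equilibrium.
\end{cor}

\section{Singleton Congestion Games}\label{sec:singleton}
For non-decreasing linear delays the perceived delays are non-decreasing. By a result of Milchtaich~\cite{Mil}, a singleton game then has, from every state, a best-response sequence of polynomial length that ends in a Nash equilibrium. We show that other sequences can be much longer. Singleton games are matroid games, so this answers the question in~\cite{HS08} in the negative.

\begin{thm}\label{thm:long}
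For every $m\ge1$ there is a singleton game with $4m+4$ pure altruists and egoists that has a best-response sequence of length at least $6(2^m-1)$. Every agent has at most two strategies, and all delays have the form $ax+b$ with non-negative integers $a,b$ of $O(m)$ bits.
\end{thm}

\begin{proof}
Let $K=88\cdot4^m$. There are resources $r_0,\dots,r_m$ and $s_0,\dots,s_{m-1}$ with
\[ d_{r_i}(x)=K+4^{m-i}(24x-88),\qquad d_{s_i}(x)=K+4^{m-i}(18x-31). \]
Each \emph{stage} $i<m$ has four agents. An egoist $A_i$ chooses $r_i$ or $s_i$, a pure altruist $B_i$ chooses $r_i$ or $r_{i+1}$, and an egoist $C_i$ chooses $s_i$ or $r_{i+1}$. A further egoist can only use $r_i$. Stage $m$ consists of three egoists who can only use $r_m$. A stage is \emph{at rest} if its agents use the resource listed first. Three of them are then on $r_i$.

Consider the following moves. The table shows the load of the old resource before the move and of the new resource after it. Costs are given after subtracting $K$ and dividing by $4^{m-i}$. In these units $r_{i+1}$ has delay $6x-22$. A pure altruist pays $d(2x-1)$ at load $x$.
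\begin{center}
\begin{tabular}{|c|c|l|l|r|r|}
\hline
Move & Agent & From (load) & To (load) & Old cost & New cost\\ \hline
1 & $A_i$ & $r_i$ (4) & $s_i$ (2) & $8$ & $5$\\
2 & $B_i$ & $r_i$ (3) & $r_{i+1}$ (4) & $32$ & $20$\\
3 & $B_i$ & $r_{i+1}$ ($\ge2$) & $r_i$ (2) & $\ge-4$ & $-16$\\
4 & $C_i$ & $s_i$ (2) & $r_{i+1}$ (4) & $5$ & $2$\\
5 & $A_i$ & $s_i$ (1) & $r_i$ (3) & $-13$ & $-16$\\
6 & $C_i$ & $r_{i+1}$ ($\ge2$) & $s_i$ (1) & $\ge-10$ & $-13$\\ \hline
\end{tabular}
\end{center}
Each move is improving, and hence a best response.

Suppose stages $i,\dots,m$ are at rest and exactly one other agent, the \emph{visitor}, is on $r_i$. We define two sequences of improving moves in these stages. The sequence $P_i$ is executed while the visitor is present, and it leaves load at least $2$ on $r_i$. The sequence $Q_i$ is executed after she has left, and it returns the stages to rest. Both are empty for $i=m$. For $i<m$ let
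\[ P_i=(1,\,2,\,P_{i+1}),\qquad Q_i=(3,\,Q_{i+1},\,4,\,P_{i+1},\,5,\,6,\,Q_{i+1}). \]
Moves 1 and 2 lower the load of $r_i$ from $4$ to $2$. The departure of the visitor lowers it to $1$, and moves 3 and 5 raise it to $3$. First $B_i$ and then $C_i$ is the visitor of $r_{i+1}$. By induction all loads are as in the table, and $P_i$ and $Q_i$ together have $6(2^{m-i}-1)$ moves.

Finally, we add an egoist who starts as the visitor of $r_0$ and can also use a private resource with delay $x$. After $P_0$ she pays $48\cdot4^m$ and moves to this resource. Then $Q_0$ is executed.
\end{proof}

\section{Conclusions}
Binomial delays of a common order are exactly the delays for which congestion games remain stable under heterogeneous altruism. For every other set of non-negative, non-decreasing delays, one slightly altruistic agent can destroy all equilibria of a symmetric network game, and it is \NP-hard to tell whether she does. Even for linear delays, altruists destroy the fast convergence of singleton games.

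Two questions about singleton games remain. Convex delays guarantee existence there~\cite{HS08,Mil}, so the class of admissible delays is larger, and we do not determine it. Also, the proof of Theorem~\ref{thm:long} uses the offsets $b$, and it leaves the convergence time for delays $ax$ open.

\end{document}
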